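\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}

\begin{document}

\title[A converse of R\'edei's theorem]{Hamiltonian paths in tournaments\\ and\\ a converse of R\'edei's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every sufficiently large odd integer is the number of Hamiltonian paths of a tournament. Thus R\'edei's parity condition is the only restriction on this number, apart from finitely many exceptions such as $7$ and $21$. We obtain this by studying covers of a tournament by several paths. We construct pairs of tournaments that can be told apart only by covers with many paths, and use them to build families in which two cover numbers vary as dot products of almost arbitrary integer vectors. A circle method argument and a final adjustment by one vertex complete the proof.
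\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

A tournament is an orientation of a complete graph, and a Hamiltonian path is a directed path through all of its vertices. R\'edei proved in 1934 that the number of Hamiltonian paths of a tournament is odd~\cite{Red}. Its maximum for a given number of vertices has been studied since the work of Szele; see~\cite{Alo,Wor,DW}. Its minimum over strong tournaments was studied by Moon~\cite{Moo} and determined by Busch~\cite{Bus}. Grinberg and Stanley refined R\'edei's theorem by means of symmetric functions~\cite{GS}.

This paper concerns the converse question: which odd numbers occur? The question appears in~\cite{MO} and in~\cite[Remark 4.10.8]{Gri}. As reported in the latter, $7$ and $21$ do not occur, while all other odd numbers up to $80555$ do. We know of no earlier result showing that even a positive proportion of the odd numbers occur. Our main result (Theorem~\ref{T:main}) is that \emph{all but finitely many odd positive integers occur}. We do not determine the exceptional set. The threshold in our proof is far beyond the reach of computation, and it remains open whether $7$ and $21$ are the only exceptions.

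There are similar questions for spanning trees~\cite{CKP} and for linear extensions~\cite{KS}. In those cases it is easy to realize a given integer, and the problem is to do so with a small object. Tournaments offer no such easy construction. The number of Hamiltonian paths is multiplicative over strong components, and a strong tournament on $n$ vertices has at least $5^{(n-1)/3}$ of them~\cite{Bus}. So a prime $p$ has to be realized on $O(\log p)$ vertices, if at all.

Here is an outline of the paper.

In Section~\ref{S:covers} we discuss the number $h_k(T)$ of covers of a tournament $T$ by $k$ paths; $h_1(T)$ is the number of Hamiltonian paths. Lemma~\ref{L:top} describes how these numbers change when one piece of $T$ is replaced by another.

A construction that repeats a piece many times is liable to produce only multiples of some prime. In Section~\ref{S:coprime} we show how to keep $h_1$ and $h_2$ coprime at negligible cost (Proposition~\ref{P:suffix}). In Section~\ref{S:twins} we construct, for arbitrarily large $K$, two tournaments with the same $h_1,\ldots,h_{K-1}$ and different $h_K$ (Proposition~\ref{P:twins}).

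The main construction is in Section~\ref{S:families}. We store digits in the arcs between a long transitive tournament and a bounded number of extra vertices. The cover numbers depend on the digits in a complicated way, but exchanging pieces as above, on both sides of the digits, isolates a linear part. We make $r$ exchanges on each side. The resulting $r^2$ tournaments have independent linear parts, while their nonlinear parts are governed by only $O(r)$ numbers, which we fix by the pigeonhole principle. This leads to cover numbers that vary as dot products (Proposition~\ref{P:glue}).

In Section~\ref{S:dot} we show that such dot products fill a large two-dimensional grid. In Section~\ref{S:main} we attach a last vertex whose arcs encode the binary digits of an integer, and choose that integer so that the grid is carried onto a progression containing the desired odd number.

We write $e(x)=e^{2\pi ix}$, and $\|x\|$ for the distance from $x$ to $\Z$. The notation $f\ll g$ means $f=O(g)$.

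\section{Path covers}\label{S:covers}

\subsection{Path polynomials}
A \emph{$k$-cover} of a tournament $T$ is an ordered $k$-tuple of disjoint directed paths, possibly empty, that together contain every vertex. Let $h_k(T)$ be the number of $k$-covers. If $T$ has a distinguished vertex $z$, let $\alpha_k(T)$ and $\beta_k(T)$ count the $k$-covers whose first path starts at $z$ and ends at $z$, respectively. The reversed tournament $T^\op$ has the same $h_k$, with $\alpha_k$ and $\beta_k$ interchanged.

We work in the ring $\Z[x_v:v\in T]/(x_v^2)$ and represent a path by the product of its variables. Let $W$ be the sum of all paths, including the empty path $1$. Given a set $M$ of \emph{marked} vertices, let $a=a_M$ and $b=b_M$ be the sums of the nonempty paths that start in $M$ and that end in $M$, respectively, and put $s=W-a$. We denote by $\br{p}_T$ the coefficient of $\prod_v x_v$ in $p$. Thus
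\[h_k=\br{W^k},\qquad \alpha_k=\br{W^{k-1}a_z},\qquad \beta_k=\br{W^{k-1}b_z}.\]
Since $W-1$ is nilpotent, $\br{W^kp}$ is a polynomial in $k\ge0$.

The \emph{ordinal sum} $T'\oplus T''$ is the disjoint union together with all arcs from $T'$ to $T''$. In the evident notation, it satisfies
\begin{equation}\label{E:sum}
W=W'W'',\quad a=a'W''+a'',\quad b=b'+W'b'',\quad s=s'W''-a''.
\end{equation}
In particular, $h_k$ is multiplicative.

Let $[n]$ be the transitive tournament with $i\to j$ for $i<j$. A cover of $[n]$ is just an assignment of vertices to paths. Hence, with $0^0=1$,
\begin{equation}\label{E:trans}
\begin{gathered}
\br{W^ka}_{[n]}=\sum_{i\in M}k^{i-1}(k+1)^{n-i},\qquad
\br{W^kb}_{[n]}=\sum_{i\in M}(k+1)^{i-1}k^{n-i},\\
\br{W^{k-1}ab}_{[n]}=\sum_{\substack{i,\,i+d\in M\\ d\ge1}}k^{n-d-1}\bigl((k+1)^{d-1}+(k-1)^{d-1}\bigr).
\end{gathered}
\end{equation}

\begin{rem}
The polynomial $h_k(T)$ is a specialization of the cover polynomial of Chung and Graham~\cite{CG} and of the R\'edei--Berge symmetric function~\cite{GS}. We need only the elementary properties derived here.
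\end{rem}

\subsection{Terminals}
Given a marked tournament $T$, let $T^+$ be obtained by adding a vertex, called a \emph{terminal}, that loses to the marked vertices and beats the others. Cutting a cover at the terminal gives
\begin{equation}\label{E:one}
h_k(T^+)=k\br{W^{k-1}(1+b)s}_T=k\br{W^k-W^{k-1}a+W^kb-W^{k-1}ab}_T .
\end{equation}

More generally, let $U$ be a tournament on $w$ terminals, each $u\in U$ having its own set of marked vertices in a tournament $Z$. We denote the resulting tournament on $Z\cup U$ by $Z^U$, and write $a_u,b_u,s_u$ for the polynomials of $Z$ attached to the marks of $u$.

\begin{lemm}\label{L:top}
Let $Z=Z'\oplus G\oplus Z''$, where no vertex of $G$ is marked. Let $I\subseteq U$, $k>|I|$ and $K=k+w-|I|$. The number of $k$-covers of $Z^U$ whose last $|I|$ paths end at the elements of $I$, in a prescribed order, is $\sum_{j\le K}c_jh_j(G)$. Here the $c_j$ do not depend on $G$, and
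\begin{equation}\label{E:top}
c_K=\frac{(K-1)!}{(k-1)!}\Bigl\langle W^k\prod_{u\notin I}s_u\Bigr\rangle_{Z'}
\Bigl\langle W^{k-|I|}\prod_{u\in U}b_u\Bigr\rangle_{Z''}.
\end{equation}
If $I=\emptyset$, only $j\ge k-w$ occur.

If the first path is also required to start at $z\in Z\setminus G$, there is an expansion over $j\le K$ in which one factor $W$ in the first bracket of~\eqref{E:top} is replaced by $a_z$. If it is required to end at $z$, one factor $W$ in the second bracket is replaced by $b_z$.
\end{lemm}

\begin{proof}
There are $k(k+1)\cdots(K-1)$ ways to distribute and order the terminals of $U\setminus I$ among the $k$ paths. Fix one. Deleting the terminals leaves $K$ possibly empty paths in $Z$, which we call \emph{strands}. The number of covers is the bracket of the product of the generating polynomials of the strands.

A strand meets $G$ in at most one segment, so its polynomial is an affine function of $W(G)$. The coefficient of $W(G)$ is a product of two factors. The factor from $Z'$ is $s_u$ if the strand follows $u$, is $a_z$ if it must start at $z$, and is $W$ otherwise. The factor from $Z''$ is $b_u$ if the strand precedes $u$, is $b_z$ if it must end at $z$, and is $W$ otherwise. Multiplying over the strands gives $c_K$.

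With no prescribed endpoints, at least $k-w$ paths contain no terminal, and each of these contributes a multiple of $W(G)$.
\end{proof}

\subsection{Profiles}
Suppose that each vertex of $T$ is assigned a \emph{type}. The \emph{profile of order $j$} of $T$ lists the numbers of covers by at most $j$ nonempty paths, according to the types of the first and last vertex of each path. The number of entries depends only on $j$ and on the number of types. Each entry is at most $h_j(T)$.

\begin{lemm}\label{L:profile}
Let $T$ be a subtournament of $\widetilde T$ such that the arc between an outside vertex and $v\in T$ depends on $v$ only through its type. Replace $T$ by a tournament with the same profile of order $j$. Suppose that, before and after, every $k$-cover meets this subtournament in at most $j$ maximal segments. Then $h_k(\widetilde T)$ is unchanged. So are $\alpha_k$ and $\beta_k$, if $z$ lies outside $T$ or is the only vertex of its type.
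\end{lemm}

\begin{proof}
In a cover, replace each maximal segment in $T$ by the pair of types of its ends. The number of covers with a given outcome is an entry of the profile.
\end{proof}

\section{Coprimality of the first two cover numbers}\label{S:coprime}

\subsection{Two quadratic forms}
Put
\[\rho_1=38151=471\cdot3^4,\quad \rho_2=1664=104\cdot 2^4,\quad \rho=\rho_1/\rho_2,\quad
\Delta=960\,\rho_1(\rho_1^2-\rho_2^2).\]
Note that $13\nmid\Delta$. For even $m$, we consider functions $f:\{0,1\}^m\to\Z/q$ of the form
\begin{equation}\label{E:quad}
f(\sigma)=c\sum_{i<j}\kappa(j-i)\sigma_i\sigma_j+(\text{an affine function of }\sigma).
\end{equation}
We say that $f$ is of the \emph{first kind} if $\kappa(1)=1$ and $\kappa(d)=2^{d-2}$ for $d\ge2$. It is of the \emph{second kind} if $\kappa(d)=\rho^d$ and $q$ is coprime to $13\Delta$.

\begin{lemm}\label{L:mix}
There is an absolute constant $C$ such that, for $f$ of either kind with $c\ne0$ in $\Z/q$,
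\[\bigl|\Ex_\sigma\, e(f(\sigma)/q)\bigr|\le q^Ce^{-m/C}.\]
\end{lemm}

\begin{proof}
Let $n=m/2$ and $g(j)=c\,\kappa(|2j+1|)/q\in\R/\Z$. For $\xi\in\Z^n$ and $j\in\Z$, put $v_j(\xi)=\sum_ig(j-i)\xi_i$. Separate the variables of odd and even index and apply the Cauchy--Schwarz inequality twice. This gives
\begin{equation}\label{E:cos}
\bigl|\Ex\, e(f/q)\bigr|^4\le\Ex_{\xi,\xi'\in\{0,1\}^n}\prod_{j=1}^n\cos^2\bigl(\pi v_j(\xi-\xi')\bigr).
\end{equation}
A direct computation gives $L(x)\sum_{j\in\Z}g(j)x^j=\vartheta J(x)$, coefficientwise modulo $1$, where for the two kinds respectively
\begin{align*}
L&=(4x-1)(x-4), & J&=2x^{-1}-5-5x+2x^2, & \vartheta&=c/q,\\
L&=(\rho_1^2x-\rho_2^2)(\rho_2^2x-\rho_1^2), & J&=1+x, & \vartheta&=c\rho_1\rho_2(\rho_1^2-\rho_2^2)/q.
\end{align*}
In both cases $\|\vartheta\|\ge1/q$, the coefficients of $J$ are coprime, and $L$ has a root $x_0\in(0,1/4]$ with $J(x_0)\neq0$.

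Fix $\xi'$. Divide $\R/\Z$ into arcs of a small absolute length $\varepsilon$, one of them centered at $0$. The \emph{code} of $\xi$ consists of the arcs containing $v_j(\xi-\xi')$ for $1\le j\le n$, together with the exact values for $j=-2,-1,0$.

We claim that at most $q^{O(1)}$ vectors share a code. Let $\tau\ne0$ be the difference of two such vectors, and let $\pm x^{i}$ be the lowest term of $\tau(x)=\sum\tau_jx^j$. Assume $i\le n-2$. Let $V(x)=\sum_{j=1}^n v_j(\tau)x^j$, with the coefficients lifted to $[-\varepsilon,\varepsilon]$. Then $LV\equiv\vartheta J\tau$ modulo $1$ in all degrees up to $n$. The degrees $i-1,\ldots,i+2$ show successively that every coefficient of $\vartheta J$ is $O(\varepsilon)$ modulo $1$. Hence $\vartheta$ has a real lift of size $O(\varepsilon)$.

For this lift and small $\varepsilon$, the congruences are equalities. So $LV-\vartheta J\tau$ has bounded coefficients and is supported in degrees $n+1$ and $n+2$. Evaluating at $x_0$ and using $|\tau(x_0)|\ge\frac23x_0^i$ gives $x_0^i/q\ll x_0^n$. Thus $n-i\ll\log q$, and the claim follows.

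For a small absolute $\delta>0$, at most $q^32^{n/2}$ codes have fewer than $\delta n$ noncentral arcs. They contribute at most $q^{O(1)}2^{-n/2}$ to~\eqref{E:cos}. For all other codes the product is exponentially small in $n$.
\end{proof}

\begin{lemm}\label{L:sieve}
Let $L$ be sufficiently large, $m=2\lceil L^{0.9}\rceil$, and let $q\le e^{2L}$ be odd. If $f$ is of either kind and $c$ is a unit modulo $q$, then some value of $f$ is a unit modulo $q$.
\end{lemm}

\begin{proof}
Let $y=L^{0.8}$. Let $q_0\le4^y$ be the product of the primes up to $y$ that divide $q$, and put $\pi_0=\varphi(q_0)/q_0\ge1/y$. By Lemma~\ref{L:mix}, $f$ is equidistributed with relative error $o(1)$, uniformly, modulo every divisor of $q$ that is at most $(4e)^y$. So $f$ is coprime to $q_0$ with probability $(1+o(1))\pi_0$.

For a prime $\ell\mid q$ with $y<\ell\le e^y$, the probability that $f$ is coprime to $q_0$ and divisible by $\ell$ is $(1+o(1))\pi_0/\ell$. By Mertens' theorem,
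\[\sum_{\ell\mid q,\ \ell>y}\frac1\ell\le\sum_{y<\ell\le L}\frac1\ell+\frac{2}{\log L}=\log\tfrac54+o(1)<\tfrac12 .\]

There remain at most $2L$ primes $\ell>e^y$. Let $t=\lfloor y/20\rfloor$, and fix all variables outside the two groups of indices $[1,t]$ and $[t+2,2t+1]$. The mixed second difference of $f$ in these groups is a unit times
\[\Bigl(\sum\tau_i\lambda^{-i}\Bigr)\Bigl(\sum\tau'_j\lambda^{j}\Bigr),\]
where $\lambda$ is $2$ or $\rho$ and the increments $\tau_i,\tau'_j$ lie in $\{0,\pm1\}$. After clearing denominators, each factor is an integer of absolute value less than $\ell$, and it vanishes only if all its increments do. By Cauchy--Schwarz, $\Pr(\ell\mid f)^4\le 2\cdot2^{-t}$. These primes therefore contribute $o(\pi_0)$, and $f$ is a unit with positive probability.
\end{proof}

\begin{rem}
The count of codes in Lemma~\ref{L:mix} is modeled on the Erd\H{o}s--Kahane argument for Bernoulli convolutions; see~\cite{PSS}.
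\end{rem}

\subsection{Good tournaments}
Let $P$ be the tournament on $\{1,\ldots,5\}$ with arcs
\[1\to2\to3\to1,\qquad 1,2,3\to4,\qquad 3,4\to5,\qquad 5\to1,2.\]
A direct count gives
\[h_1(P)=13,\qquad h_2(P)=104,\qquad h_3(P)=471.\]
(It has four $3$-cycles and two $5$-cycles, and $h_k(P)=k^5+8k^3+4k$.) What matters is that $h_k(P)=13\,h_k([3])$ for $k\le2$, but not for $k=3$.

\begin{defi}
A tournament is \emph{good} if $\gcd(13h_1,\Delta h_2)=1$. A \emph{suffix} is a marked ordinal sum of single vertices and unmarked copies of $P$ whose last summand is a marked vertex.
\end{defi}

Transitive tournaments are good. A good ordinal sum stays good if we omit, repeat, reorder or reverse summands, or insert single vertices.

\begin{prop}\label{P:suffix}
Let $T$ be a marked tournament and $V$ a possibly empty tournament. Suppose that $T\oplus V$ is good and $h_2(T\oplus V)\le e^L$, with $L$ sufficiently large. Then there is a suffix $R$ with $O(L^{0.9})$ vertices such that $(T\oplus R)^+\oplus V$ is good.
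\end{prop}

\begin{proof}
Let $m=2\lceil L^{0.9}\rceil$ and write $\bullet$ for a marked vertex. We take
\[R=y\oplus P\oplus[m]\oplus X_1\oplus\cdots\oplus X_m\oplus P\oplus\bullet ,\]
where $y$ is a vertex and each $X_i$ is either $X=P\oplus\bullet\oplus[3]$ or $X'=[3]\oplus\bullet\oplus P$. We have to choose the $X_i$ and the marks on $y$ and $[m]$. Put $T'=(T\oplus R)^+$ and expand~\eqref{E:one} by means of~\eqref{E:sum}.

First we choose the mark on $y$. Modulo $13$, a term of $h_2(T')$ survives only if both outer copies of $P$ contribute $h_3(P)$. Hence $h_2(T')$ is a unit times $\br{W^2s}_{T\oplus y}$ modulo $13$, whatever the other choices are. Marking $y$ decreases this bracket by $h_2(T)$, which is prime to $13$. So we can arrange that $13\nmid h_2(T')$.

Next we choose the marks on $[m]$. As a function of their indicators, $h_1(T')$ is of the first kind with $c=-2h_1(T\oplus R)$; compare~\eqref{E:trans}. This $c$ is $-2h_1(T)$ times a power of $13$. By Lemma~\ref{L:sieve}, we can make $h_1(T')$ coprime to the odd part of $\Delta h_2(T\oplus V)$. It is odd by R\'edei's theorem.

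Finally we choose the $X_i$. Passing from $X$ to $X'$ preserves every $h_k$, and $ab=0$ on both. It preserves $\br{W^ka}$ and $\br{W^kb}$ for $k\le1$, and for $k=2$ it changes them by $960$ and $-960$. Therefore $h_1(T')$ does not depend on these choices, while $h_2(T')$ has the form~\eqref{E:quad} with
\[\kappa(d)=\Bigl(\frac{h_3(X)}{h_2(X)}\Bigr)^d=\rho^d,\qquad c=\frac{2\cdot960^2\,h_2(T\oplus R)}{h_2(X)h_3(X)}.\]
Let $q\le e^{2L}$ be the part of $h_1(T')h_1(V)$ prime to $13$. It is coprime to $13\Delta h_2(T)$, so the form is of the second kind and $c$ is a unit. By Lemma~\ref{L:sieve}, we can make $h_2(T')$ coprime to $q$. Then $T'\oplus V$ is good.
\end{proof}

We will apply this to a fixed number of terminals in succession. Each new terminal beats the earlier terminals and their suffixes. The result has the form $(Z\oplus R)^U$, where $R$ is an ordinal sum of suffixes, one for each terminal and marked by that terminal alone. We call such an $R$ a \emph{tail}. If $\log h_2(Z\oplus V)=O(n)$, the tail has $o(n)$ vertices and is one of $e^{o(n)}$ possibilities.

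For $k\ge1$ and any $Z$ we have
\begin{equation}\label{E:pos}
\Bigl\langle W^k\prod_{u\in U}b_u\Bigr\rangle_{Z\oplus R}>0 .
\end{equation}
Indeed, use the last vertex of each suffix as a path, and cover the remaining vertices by one Hamiltonian path. The same holds with an extra factor $b_z$, for $z\in Z$.

\section{Tournaments with the same small cover numbers}\label{S:twins}

\begin{defi}
Two nonempty tournaments are \emph{$K$-twins} if they have the same $h_k$ for all $k<K$, and different $h_K$. They are \emph{distinguishable} if they are $K$-twins for some $K$.
\end{defi}

\subsection{Two lemmas}
In the first lemma, the point is that the number of terms does not depend on the set $\mathcal J$.

\begin{lemm}\label{L:interp}
Let $\mathcal J$ be a finite set of positive integers and $j_0\in\mathcal J$. There are signs $\epsilon_i$ and tournaments $G_1,\ldots,G_{16}$, all of the form $[l]^+$ with the same $l$, such that $\sum_i\epsilon_ih_j(G_i)$ is nonzero for $j=j_0$ and zero for the other $j\in\mathcal J$.
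\end{lemm}

\begin{proof}
Let $G(M)$ be $[l]^+$ with set of marks $M$. For disjoint $A,B\subseteq[l]$, put $f_{A,B}(x)=\sum_{i\in A,\,i'\in B}x^{|i-i'|-1}$. By~\eqref{E:trans} and~\eqref{E:one},
\begin{multline*}
h_j(G(A))+h_j(G(B))-h_j(G(A\cup B))-h_j(G(\emptyset))\\
=j^{l-1}\bigl(f_{A,B}(1+1/j)+f_{A,B}(1-1/j)\bigr).
\end{multline*}
Consider a polynomial $f=\sum_\nu x^{d_\nu-1}$, with repetitions allowed. Take $\lambda>2\max d_\nu$, $A=\{3^\nu\lambda\}_\nu$ and $B=\{3^\nu\lambda+d_\nu\}_\nu$. The distances between elements of $A$ and $B$ with different indices are all distinct. So $f_{A,B}-f$ has coefficients $0$ and $1$, and hence equals $f_{\{1\},B'}$ for some $B'$.

It follows that every integer polynomial is a signed sum of four polynomials $f_{A,B}$. Apply this to a polynomial that vanishes at all the numbers $1\pm1/j$, $j\in\mathcal J$, except $1+1/j_0$.
\end{proof}

\begin{lemm}\label{L:persist}
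Let $S$ and $S'$ be marked tournaments such that $S^+$ and $S'^+$ are distinguishable, but $S$ and $S'$ are not. After reversing all arcs of $S^+$ and $S'^+$ if necessary, there is $t\ge0$ such that
\[(S\oplus[t]\oplus R)^+\quad\text{and}\quad(S'\oplus[t]\oplus R)^+\]
are distinguishable for every suffix $R$. Here $[t]$ is unmarked.
\end{lemm}

\begin{proof}
Write $\delta\br p=\br p_S-\br p_{S'}$, so that $\delta\br{W^k}=0$ for all $k$. Suppose that $\delta\br{W^ka}\neq0$ for some $k\ge1$. By~\eqref{E:sum} and~\eqref{E:one}, the two values of $h_k$ differ by
\[-k\,\delta\br{W^ka}\,(k+1)^t\br{W^kb}_R+O\bigl(k^th_k(R)\bigr),\]
with an implied constant independent of $t$ and $R$. Since $R$ ends with a marked vertex, $k\br{W^kb}_R\ge h_k(R)$. So any large $t$ will do.

Reversal complements the marks and turns $W-1-b$ into $a$. This settles the case in which some $\delta\br{W^kb}$ is nonzero.

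Otherwise $\delta\br{W^ka}$ and $\delta\br{W^kb}$ vanish for all $k\ge1$, and, being polynomials, also for $k=0$. Then for $t=0$ the difference is $\bigl(h_k(S^+)-h_k(S'^+)\bigr)h_k(R)$, which is nonzero for some $k$.
\end{proof}

\subsection{Existence of good twins}

\begin{prop}\label{P:twins}
For arbitrarily large $K$ there are $K$-twins $F,F'$ and $(K-2)$-twins $E,E'$ such that $E\oplus F$ is good.
\end{prop}

\begin{proof}
Fix $K_0\ge5$ and let $w$ be large in terms of $K_0$. Choose $k>w^{w+1}$ and put $k'=k+w$. Apply Lemma~\ref{L:interp} to the interval $\mathcal J=[k-w,k']$ twice: with $j_0=k'-1$ to obtain $\epsilon_i,G_i$, and with $j_0=k'$ to obtain $\epsilon_j',G_j'$. With $U=\{1,\ldots,w\}$, consider
\[T_{ij}(\omega)=\bigl([w^2]\oplus G_i\oplus[n]\oplus G'_j\oplus R_\omega\bigr)^U .\]
Here the terminal $u$ marks the first $uw$ vertices of $[w^2]$, and $\omega$ is any of the $2^{wn}$ ways for the terminals to mark $[n]$. The terminals of $U$ mark nothing in $G_i$ or $G'_j$.

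Let $T(\omega)$ be obtained by deleting the added vertices of $G_i$ and $G'_j$. It does not depend on $i$ and $j$. By Proposition~\ref{P:suffix}, we may choose the tail $R_\omega$, with $o(n)$ vertices, so that $T(\omega)$ is good.

We claim that the tail and the $256$ numbers $h_k(T_{ij}(\omega))$ determine $\omega$. By Lemma~\ref{L:top} and~\eqref{E:pos}, summing against $\epsilon'_j$ recovers
\[\Bigl\langle W^k\prod_us_u\Bigr\rangle_{[w^2]\oplus G_i\oplus[n]}
=\sum_{A\subseteq U}(-1)^{|A|}\Bigl\langle W^k\prod_{u\notin A}s_u\Bigr\rangle_{[w^2]}h_{k'-|A|}(G_i)
\Bigl\langle W^{k'-|A|}\prod_{u\in A}a_u\Bigr\rangle_{[n]}.\]
Summing against $\epsilon_i$ leaves only the terms $A=\{u\}$. For such a term the first bracket is
\[\prod_{i\le u}(k+i-1)^w\prod_{u<i\le w}(k+i-2)^w,\]
which is $(k+u-1)^w$ times a positive factor independent of $u$. By~\eqref{E:trans}, we have recovered
\[\sum_{p=1}^n(k'-1)^{p-1}(k')^{n-p}\sum_{u\text{ marks }p}(k+u-1)^w .\]
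Modulo $k'$, the inner sums are, up to a common sign, subset sums of $1^w,\ldots,w^w$. Each of these numbers exceeds the sum of the preceding ones, and their total is less than $k'$. Hence reduction modulo $k'$ determines the marks at $p=n$. Subtracting that term and dividing by $k'$, we determine the marks at $n-1$, and so on. This proves the claim.

Let the type of a vertex of $T(\omega)$ record its arcs to the $32$ possible deleted vertices. The profile of order $K_0+2$ has $O_{K_0}(1)$ entries, each at most $(K_0+2+w)^{n+o(n)}$. If $w$ and then $n$ are large, there are therefore $\omega\ne\omega'$ with the same tail and the same profile. Put $T=T(\omega)$ and $T'=T(\omega')$. By the claim, they become distinguishable when two suitable vertices $v_1,v_2$ are restored.

We restore these vertices while keeping $T$ good. If restoring $v_2$ alone gives distinguishable tournaments, we discard $v_1$. Otherwise we apply Lemma~\ref{L:persist} to $T\cup\{v_2\}$ and $T'\cup\{v_2\}$, with terminal $v_1$, reversing all arcs if necessary. We then choose $R$ by Proposition~\ref{P:suffix} so that $(T\oplus[t]\oplus R)^+$ is good, and extend $T'$ in the same way. In either case we have a pair whose first member is good and which becomes distinguishable when $v_2$ is restored.

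Repeating this step for $v_2$ gives distinguishable tournaments $F,F'$ with $F$ good. After deleting at most two vertices, they contain $T$ and $T'$ (or their reverses) as ordinal summands. By Lemma~\ref{L:profile}, they have the same $h_1,\ldots,h_{K_0}$. So they are $K$-twins for some $K>K_0$.

Finally, regard $F$ as unmarked and choose a suffix $R$ such that $(F\oplus R)^+\oplus F$ is good. By Lemma~\ref{L:top} and~\eqref{E:pos}, $(F\oplus R)^+$ and $(F'\oplus R)^+$ are $(K-1)$-twins. Doing this once more, again with $V=F$, gives $E$ and $E'$.
\end{proof}

\section{Families with many cover numbers}\label{S:families}

\subsection{The construction}
Fix $D\ge1$ and put $d=2^D$. Choose $r$ large in terms of $D$ and put $c=2dr^2$. Then choose $K$ large in terms of $D$ and $r$, with twins $E,E',F,F'$ as in Proposition~\ref{P:twins}. All of these stay fixed while $n\to\infty$. We put
\[N=(K+D+1)^n .\]

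We use a set $U$ of $w=K-5$ terminals. It consists of $D$ \emph{ports}, $2r$ \emph{tags}, $c$ \emph{classes} of $\mu=\lfloor(w-D-2r)/c\rfloor$ terminals each, and fewer than $c$ idle terminals, which mark vertices only in the tail. For a set $I$ of ports, let
\[p_I=W^{5+|I|}\prod_{u\notin I}s_u ,\]
a monomial of degree $K$. When all terminals of a class $\gamma$ have the same marks, we write $s_\gamma$ for their common $s_u$. Quotients of monomials are to be taken formally.

\begin{lemm}\label{L:left}
There is an ordinal sum $\Lambda_0$ of single vertices and unmarked copies of $E$, marked alike by the terminals of each class, with the following property. There are $\Lambda_1,\ldots,\Lambda_r$, each obtained from $\Lambda_0$ by replacing some copies of $E$ by $E'$, such that the $c\times c$ matrix
\[\Xi_{(i,I,\tau),\gamma}=\br{p_I/(s_\tau s_\gamma)}_{\Lambda_i}-\br{p_I/(s_\tau s_\gamma)}_{\Lambda_0}\]
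is invertible. Here $1\le i\le r$, $I$ is a set of ports, $\tau$ is a tag and $\gamma$ is a class.
\end{lemm}

\begin{proof}
Regard $W$ and the $a_u$ as indeterminates, one $a_u$ for each port, tag and class. The polynomials $p_I/(s_\tau s_\gamma)$ are distinct monomials in $W$ and the $s_u$. So they are linearly independent. They are also divisible by $W$ and homogeneous of degree $K-2$.

Appending a vertex $y$ to a tournament $Z$ acts on a homogeneous polynomial $q$ by
\begin{equation}\label{E:append}
\br q_{Z\oplus y}=(\deg q)\br q_Z+\sum_{u\text{ marks }y}\br{\partial q/\partial a_u}_Z .
\end{equation}
Thus, if $\br q$ vanishes on all extensions of $Z$ by single vertices, then so does each $\br{\partial q/\partial a_u}$. This cannot happen for a nonzero $q$ divisible by $W$, since some iterated derivative is a nonzero multiple of $W^j$ with $j\ge1$.

Let $v(Z)$ be the vector of all the numbers $\br{p_I/(s_\tau s_\gamma)}_Z/h_{K-2}(Z)$. We have shown that any $Z$ can be extended by single vertices so that $v$ avoids a given hyperplane. Hence we can build
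\[\Lambda_0=Z_1\oplus E^{\oplus c}\oplus\cdots\oplus Z_l\oplus E^{\oplus c},\]
with each $Z_j$ transitive, so that the vectors $v_j$ of the initial parts ending with $Z_j$ form a basis.

Now replace $e_j$ copies of $E$ by $E'$ in the $j$-th group. Put $t_j=\lambda^{e_j}$, where $\lambda=h_{K-2}(E')/h_{K-2}(E)\ne1$. Brackets of degree less than $K-2$ do not change. So by~\eqref{E:append}, the vector of brackets, divided by $h_{K-2}(\Lambda_0)$, becomes
\[\sum_{j=1}^l t_jt_{j+1}\cdots t_l\,(v_j-v_{j-1}),\qquad v_0=0 .\]
As the $t_j$ range over the reals, this vector fills a nonempty open set. Use independent variables $t_j$ for each of $\Lambda_1,\ldots,\Lambda_r$. Then $\det\Xi$ is a nonzero polynomial of degree at most $c$ in each variable. It cannot vanish at all points with coordinates in $\{1,\lambda,\ldots,\lambda^c\}$.
\end{proof}

Let $\omega$ be an array of digits $\omega_\gamma(p)\in\{0,\ldots,\mu-1\}$, indexed by the classes $\gamma$ and by $1\le p\le n$. Let $S_\omega$ be the tournament $[n]$ in which $p$ is marked by the first $\omega_\gamma(p)$ terminals of each class $\gamma$, and by no others. Next, let
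\[\Gamma_0=z_1\oplus F\oplus\cdots\oplus z_r\oplus F\oplus z\oplus z_{r+1}\oplus F\oplus\cdots\oplus z_{2r}\oplus F .\]
Here $z_l$ is marked by the $l$-th tag, there are no other marks, and $z$ is the distinguished vertex. For $1\le j\le r$, obtain $\Gamma_j$ by replacing the $j$-th and $(r+j)$-th copies of $F$ by $F'$.

Suppose that for each $\omega$ we are given a tail $R_\omega$ with $O(n^{0.9})$ vertices. Define
\[B_{ij}(\omega)=(\Lambda_i\oplus S_\omega\oplus\Gamma_j\oplus R_\omega)^U .\]
Give each port and $z$ a type of its own, and all other vertices a common type. Profiles in this section are of order $5+D$. Cutting at the terminals shows that
\begin{equation}\label{E:size}
h_{5+D}(B_{ij}(\omega))\le(K+D)^{n+o(n)}=o(N).
\end{equation}

For such a tournament $B$ and a set $I$ of ports, let $\Phi_I(B)$ count the $(5+|I|)$-covers whose last $|I|$ paths end at the elements of $I$, in order. Let $\Psi_I(B)$ count those among them whose first path ends at $z$.

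\subsection{Counting the values}

\begin{prop}\label{P:many}
For large $n$ there are $1\le i,j\le r$ and a set of arrays $\omega$ on which the profile of $B_{i0}(\omega)$ is constant, while the vector $(\Phi_I,\Psi_I)_I\in\Z^{2d}$ of $B_{ij}(\omega)$ takes at least $N^{2d-1}$ values.
\end{prop}

\begin{proof}
Let $\Gamma^l$ be the part of $\Gamma_0$ preceding the $l$-th copy of $F$, and let $\Gamma^0$ be empty. Put
\[X^i_{I,l}=\br{p_I}_{\Lambda_i\oplus S_\omega\oplus\Gamma^l}\qquad(0\le i\le r,\ 0\le l\le2r).\]
These are integers in $[0,N)$.

Expand by~\eqref{E:sum}. In each term, a set $A$ of class terminals contributes its factors $-a_u$ in $S_\omega$, and a set $A'$ of tags contributes its factors $-a_u$ in $\Gamma^l$. What remains on $\Lambda_i$ has degree $K-|A|-|A'|$. Since $E$ and $E'$ are $(K-2)$-twins, the terms with $|A|+|A'|\ge3$ do not depend on $i$. The terms with $A=\emptyset$ do not depend on $\omega$. The terms with $A'=\emptyset$ add up to $h_K(\Gamma^l)X^i_{I,0}$. Therefore, up to a summand independent of $\omega$,
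\begin{equation}\label{E:linear}
X^i_{I,l}-X^0_{I,l}=h_K(\Gamma^l)\bigl(X^i_{I,0}-X^0_{I,0}\bigr)
+\sum_{\tau,\gamma}\br{W^{K-1}a_\tau}_{\Gamma^l}\;\Xi_{(i,I,\tau),\gamma}\;\overline\omega_\gamma ,
\end{equation}
where
\[\overline\omega_\gamma=\sum_{p=1}^n\omega_\gamma(p)(K-2)^{p-1}(K-1)^{n-p}.\]
The matrix $\br{W^{K-1}a_\tau}_{\Gamma^l}$, with $1\le l\le2r$, is triangular with positive diagonal. The matrix $\Xi$ is invertible. Moreover, $\overline\omega_\gamma$ determines its digits, by repeated reduction modulo $K-1$.

Now fix the tail, all $X^0_{I,l}$, all $X^i_{I,0}$, and the profiles of all $B_{i0}$. Apart from the tail, these are $O_D(r)$ integers in $[0,N)$. So some fiber contains at least $\mu^{2dr^2n}N^{-O_D(r)}$ arrays. By~\eqref{E:linear}, an array in this fiber is determined by the $r^2$ vectors
\[(X^i_{I,j},X^i_{I,r+j})_I\in\Z^{2d},\qquad1\le i,j\le r .\]
Hence one of these vectors takes at least $\mu^{2dn}N^{-O_D(1/r)}$ values. This is at least $N^{2d-1}$ if $r$ is large and $K$ is so large that $\mu\ge(K+D+1)^{1-1/(4d)}$.

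For these $i$ and $j$, pass from $B_{i0}$ to $B_{ij}$ in two steps, using Lemma~\ref{L:top} and~\eqref{E:pos}. Replacing the $(r+j)$-th copy of $F$ changes $\Phi_I$ by a nonzero multiple of $X^i_{I,r+j}$. It leaves $\Psi_I$ unchanged, because $z$ precedes that copy. Replacing the $j$-th copy then changes $\Phi_I$ and $\Psi_I$ by nonzero multiples of $X^i_{I,j}$. The multipliers and the initial values are constant on the fiber. So $(\Phi_I,\Psi_I)$ is an invertible affine function of $(X^i_{I,j},X^i_{I,r+j})$ there.
\end{proof}

\subsection{Joining two families}
For two tournaments $A,B$ of the above form, let $A*B$ be obtained from $A^\op\oplus B$ by reversing the $D$ arcs between corresponding ports. Its distinguished vertex is that of $B$. As tournaments, $(A*B)^\op=B*A$.

\begin{prop}\label{P:glue}
For large $n$ there are sets of integer points $\calX\subseteq[0,N)^d$ and $\calY\subseteq[0,N)^{2d}$ with
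\[|\calX|\ge N^{d-3},\qquad|\calY|\ge N^{2d-3},\]
and for each $x\in\calX$ and $(y,y')\in\calY$ a good tournament with $O(n)$ vertices and $h_5<N^2$, such that the numbers
\[h_k,\ \beta_k\ \ (k\le4),\qquad\alpha_k\ \ (k\le5),\qquad h_5-x\cdot y,\qquad\beta_5-x\cdot y'\]
are the same for all these tournaments.
\end{prop}

\begin{proof}
By Lemma~\ref{L:top}, exchanging twins never affects $h_1$ or $h_2$ in what follows, since $2+w<K-2$.

Use Proposition~\ref{P:suffix} to choose tails such that each $B_{00}(\omega)\oplus E\oplus F$ is good. Let $\mathcal A$ be the family of tournaments $B_{ij}(\omega)$ given by Proposition~\ref{P:many}, and fix $A_0\in\mathcal A$. Then $A_0^\op\oplus\Lambda_0\oplus S_\omega\oplus\Gamma_0$ is good for every $\omega$. We may view $A_0*B_{00}(\omega)$ as obtained from it by adding terminals and a tail: each terminal marks all of $A_0^\op$, except that a port does not mark the corresponding port. So we can choose new tails such that each $A_0*B_{00}(\omega)$ is good. Let $\mathcal B$ be the family given by Proposition~\ref{P:many} for these tails.

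Consider $A*B$, and exchange one copy of $F$ for $F'$ in $B$. Let $Z'$ be the part of $\Lambda_i\oplus S_\omega\oplus\Gamma_j$ preceding that copy. On $A^\op\oplus Z'$, the polynomial $s_u$ equals $s_u(Z')$ if $u$ is not a port. If $u$ is a port, it has the additional term $a_{\{u\}}(A^\op)W(Z')$, where $a_{\{u\}}$ is the sum of the paths starting at the corresponding port. Hence
\[\Bigl\langle W^5\prod_us_u\Bigr\rangle_{A^\op\oplus Z'}=\sum_I\Phi_I(A)\br{p_I}_{Z'}.\]
Put $x_I=\frac{(4+|I|)!}{4!}\Phi_I(A)$, $y_I=\Phi_I(B)$ and $y'_I=\Psi_I(B)$. Comparing~\eqref{E:top} for $A*B$ with~\eqref{E:top} for $B$, we see that the exchange preserves
\begin{equation}\label{E:inv}
h_5(A*B)-x\cdot y\qquad\text{and}\qquad\beta_5(A*B)-x\cdot y' .
\end{equation}

The same computation in $B*A$ shows that an exchange in $A$ also preserves~\eqref{E:inv}. For the second quantity, one factor $W$ is replaced by $a_z$, which turns $\Phi_I(B)$ into $\Psi_I(B)$. An exchange in $A$ also preserves $\alpha_5(A*B)$, because in $B*A$ the vertex $z$ precedes the exchanged copy. Finally, no such exchange affects $h_k,\alpha_k,\beta_k$ for $k\le4$, since $4+w<K$.

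We may therefore compute~\eqref{E:inv} and the numbers with $k\le4$ after replacing $\Gamma_j$ by $\Gamma_0$ on both sides. Only $D$ arcs go from $B$ to $A^\op$, so a $5$-cover meets each side in at most $5+D$ segments. By Lemma~\ref{L:profile}, all these numbers are constant on $\mathcal A\times\mathcal B$. In particular, every $A*B$ is good. In the same way, $\alpha_5(A*B)$ depends only on $B$.

By~\eqref{E:size}, $h_5(A*B)<N^2$ and all coordinates of $x,y,y'$ are less than $N$. The vector $x$ takes at least $N^{d-1}$ values. Restricting $\mathcal B$ so that $\alpha_5$ is constant leaves at least $N^{2d-3}$ values of $(y,y')$.
\end{proof}

\section{Dot products of large sets}\label{S:dot}

For $x\in\Z^d$ and $\mathbf y=(y,y')\in\Z^{2d}$, write $\Pi(x,\mathbf y)=(x\cdot y,\,x\cdot y')$.

\begin{prop}\label{P:dot}
Let $0<\eta\le1/3$. Let $d$ be sufficiently large in terms of $\eta$, and $N$ sufficiently large in terms of both. Suppose that the sets of integer points $\calX\subseteq[0,N)^d$ and $\calY\subseteq[0,N)^{2d}$ satisfy $|\calX|\ge N^{d-3}$ and $|\calY|\ge N^{2d-3}$. Then there are $p\in\Z^2$ and a positive integer $g\le dN^{2\eta}$ such that
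\[p+g\cdot(i,j)\in\Pi(\calX\times\calY)\qquad\text{for all integers }|i|,|j|\le N^{2-2\eta}.\]
\end{prop}

\begin{proof}
Implied constants may depend on $d$ and $\eta$. A \emph{cube} of step $q$ and side $R$ is a product of integer progressions of difference $q$ and length $R$.

\emph{Passing to well distributed subsets.} Let $\lambda=\lceil6/\eta\rceil$. Consider nonempty subsets $\calX'\subseteq\calX$ and $\calY'\subseteq\calY$, lying in cubes of steps $q,q'$ and sides $R,R'\le N$, such that $\Pi(\calX'\times\calY')$ lies in a cube of step $qq'$ and side $6dRR'$. Choose these data to maximize
\[|\calX'|\,|\calY'|\,R^{\lambda-d}(R')^{\lambda-2d}.\]
The original sets give at least $N^{2\lambda-6}$, and the expression is at most $(RR')^\lambda$. So $Q:=RR'\ge N^{2-\eta}$, and $R,R'\ge N^{1-\eta}$.

We claim that for a cube $\mathcal C$ of step $qr$ and side $R_1$, with $rR_1\le R$,
\begin{equation}\label{E:spread}
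|\calX'\cap\mathcal C|\ll(R/R_1)^{\lambda+4-d}\,|\calX'| .
\end{equation}
Fix $x_0\in\calX'\cap\mathcal C$ and $\mathbf y_0\in\calY'$, and write
\[\Pi(x,\mathbf y)=\Pi(x,\mathbf y_0)+\Pi(x_0,\mathbf y)-\Pi(x_0,\mathbf y_0)+\Pi(x-x_0,\mathbf y-\mathbf y_0).\]
For $x\in\mathcal C$, the last term lies in a cube of step $qq'r$ and side $2dR_1R'$. The cube containing $\Pi(\calX'\times\calY')$ is covered by $O((R/R_1)^2)$ cubes of step $qq'r$ and side $dR_1R'$. Restrict $x$ and $\mathbf y$ so that each of the first two terms stays in one of these. This gives admissible data and loses a factor $O((R/R_1)^4)$. Maximality now yields~\eqref{E:spread}. The same argument applies to $\calY'$, with $2d$ in place of $d$ in the exponent.

Translate and rescale the three cubes to have step $1$ and corner $0$. The map $\Pi$ becomes a map
\[\Pi^*(x,\mathbf y)=\Pi(x,\mathbf y)+f_1(x)+f_2(\mathbf y)\]
whose values on $\calX'\times\calY'$ are integer points of $[0,6dQ)^2$. Let $\nu$ be its distribution under the uniform measure on $\calX'\times\calY'$, and let $\widehat\nu(\theta)=\Ex\,e(\theta\cdot\Pi^*)$.

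\emph{The Fourier bound.} For $\theta\in(\R/\Z)^2$, put
\[t=t(\theta)=\min_{r\ge1}\max\bigl(r,\,Q\|r\theta_1\|,\,Q\|r\theta_2\|\bigr)\le Q .\]
We show that
\begin{equation}\label{E:decay}
|\widehat\nu(\theta)|\ll t^{-5}.
\end{equation}
We may assume $t\ge2$. Let $r$ attain the minimum, and put $R_1=\lceil R/t^6\rceil$. Partition the cube of side $R$ into products of progressions of difference $r$ and lengths between $R_1/2$ and $R_1$. If $R_1=1$, the pieces are single points; otherwise $rR_1\le R$. Partition the cube of side $R'$ likewise.

When $x$ or $\mathbf y$ moves within a piece, $\theta\cdot\Pi(x,\mathbf y)$ changes by $O(t^{-5})$ modulo $1$. Averaging over the pieces and using~\eqref{E:spread}, we obtain
\[\widehat\nu(\theta)=\Ex\,\phi_1(x)\phi_2(\mathbf y)\,e(\theta\cdot\Pi(x,\mathbf y))+O(t^{-5}),
\qquad|\phi_1|,|\phi_2|\ll t^{6(\lambda+4)},\]
where $x$ and $\mathbf y$ are now uniform on the full cubes. Fix $y'$ or $y$ and apply Cauchy--Schwarz twice. For $i=1,2$, the main term is $O(t^{12(\lambda+4)}B(\theta_i)^{d/4})$, where
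\[B(\vartheta)=\frac1R\sum_{|h|<R}\min\bigl(1,(R'\|h\vartheta\|)^{-2}\bigr).\]

Let $u=t^{1/3}\le\min(R,R')$. By Dirichlet's theorem, there are reduced fractions $a_i/r_i$ with $r_i\le Q/u$ and $|r_i\theta_i-a_i|\le u/Q$. If both $r_i\le u$, then $r_1r_2$ shows that $t\le u^2$, which is false. So $u<r_i\le Q/u$ for some $i$. In any block of $\lceil r_i/2\rceil$ consecutive values of $h$, the points $h\theta_i$ are $1/(2r_i)$-separated. Hence
\[B(\theta_i)\ll\frac1R\Bigl(\frac R{r_i}+1\Bigr)\Bigl(1+\frac{r_i}{R'}\Bigr)\ll\frac1u .\]
This proves~\eqref{E:decay} as soon as $d/12\ge12(\lambda+4)+5$.

\emph{The grid.} The set $\{\theta:t(\theta)\le t\}$ has measure $O(t^3Q^{-2})$. By~\eqref{E:decay}, the integral of $|\widehat\nu|$ is $O(Q^{-2})$, and its integral over $t(\theta)>t_0$ is $O(t_0^{-2}Q^{-2})$. For a positive integer $t_0$ and $t(\theta)\le t_0$, we have $\|t_0!\,\theta_i\|\le t_0!\,t_0/Q$.

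Choose $p$ with $\nu(p)\ge(6dQ)^{-2}$. For $h\in\Z^2$ with coordinates at most $\varepsilon Q$ in absolute value, Fourier inversion gives
\[|\nu(p+t_0!\,h)-\nu(p)|\ll\bigl(t_0^{-2}+\varepsilon\, t_0!\,t_0\bigr)Q^{-2}.\]
Take $t_0$ large and then $\varepsilon$ small, independently of $N$. Then $\nu(p+t_0!\,h)>0$ for all such $h$, and $\varepsilon Q\ge N^{2-2\eta}$ for large $N$. Undoing the rescaling gives the grid. The bound on $g$ holds because all values of $\Pi$ lie in $[0,dN^2)^2$.
\end{proof}

\begin{rem}
The first step is a density increment in the manner of Roth~\cite{Rot}, and the second is a standard bilinear estimate. The circle method was applied to entries of matrix products by Bourgain and Kontorovich~\cite{BK}, and that approach was brought to spanning trees in~\cite{CKP}. In our setting the dimension can be taken as large as we please, which is why elementary bounds suffice.
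\end{rem}

\section{The number of Hamiltonian paths}\label{S:main}

We can now prove the main result.

\begin{thm}\label{T:main}
Every sufficiently large odd integer $t$ is the number of Hamiltonian paths of a tournament with $O(\log t)$ vertices.
\end{thm}

\begin{proof}
Fix $\eta<1/20$, small in terms of the constant of Lemma~\ref{L:mix}. Fix $d=2^D$ large enough for Proposition~\ref{P:dot}, and then the parameters of Section~\ref{S:families}. Choose $n$ so that $N^3\ll t\ll N^3$.

Propositions~\ref{P:glue} and~\ref{P:dot} give a family of good tournaments $T_{ij}$, for $|i|,|j|\le N^{2-2\eta}$, in which $(h_5,\beta_5)$ is a constant plus $g\cdot(i,j)$. The numbers $h_k,\beta_k$ for $k\le4$ and $\alpha_k$ for $k\le5$ are constant.

\emph{From five paths to two.} Regard each $T=T_{ij}$ as unmarked and replace it by $\widetilde T=(T\oplus R)^+$. Here $R$ is one suffix, with $o(n)$ vertices, chosen so that $\widetilde T_{00}$ is good. Cut covers at the new terminal and use~\eqref{E:sum}. This expresses $h_k(\widetilde T)$ as a linear combination of the $h_l(T)$ with $l\le k+1$, with coefficients depending only on $k$ and $R$. The same holds for $\alpha$ and for $\beta$. The coefficients of $h_{k+1}(T)$ and $\beta_{k+1}(T)$ are $k\br{W^kb}_R$ and $k\br{W^{k-1}b}_R$. For $2\le k\le4$, these are positive integers of size $N^{o(1)}$.

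After three such steps we have a family, still denoted $T_{ij}$, with the following properties. The member $T_{00}$ is good. The numbers $h_1,\alpha_1,\alpha_2$ are constant, and $h_2\le N^{2+o(1)}$. Finally, $(h_2,\beta_2)$ is a constant plus $(g_1i,g_2j)$, where $1\le g_1,g_2\le N^{2\eta+o(1)}$.

\emph{The last terminal.} Consider $([l]\oplus T_{ij}\oplus[l'])^+$, where $z$ is the only marked vertex of $T_{ij}$ and the first vertex of $[l']$ is unmarked. Put
\[X=\br{Ws}_{[l]}=2^l-\sum_{p\text{ marked}}2^{l-p},\qquad
Y=\br{Wb}_{[l']}=\sum_{p\text{ marked}}2^{p-1}.\]
So $X$ can be any positive integer and $Y$ any positive even integer. By~\eqref{E:sum} and~\eqref{E:one}, and since $a_zb_z=0$, the number of Hamiltonian paths is
\begin{equation}\label{E:final}
H_{ij}=(Xh_2-\alpha_2)Y+X\beta_2-h_1Q(Y)+C_X .
\end{equation}
Here $C_X=\br{(1+b)s}_{[l]}h_1-\br{1+b}_{[l]}\alpha_1$ does not depend on $i$, $j$ or $Y$, and
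\[Q(Y)=\br{ab}_{[l']}=2\sum_{p<p'\text{ marked}}\kappa(p'-p),\]
with $\kappa$ of the first kind.

From now on $h_2$ refers to $T_{00}$. Since $\gcd(h_1,h_2)=1$, each prime factor of $h_1$ divides $Xh_2-\alpha_2$ for just one residue class of $X$. If $h_1$ has $k$ prime factors, inclusion--exclusion gives $2\le X\le4^k+2=N^{o(1)}$ such that
\[A:=Xh_2-\alpha_2\quad\text{is coprime to }h_1 .\]
Fix this $X$, with $l$ minimal. We have $A\ge h_2\ge h_1$. Also $h_2\gg N^{2-2\eta}$, because $h_2+g_1i$ is positive throughout the family. Hence
\begin{equation}\label{E:range}
N^{2-2\eta}\ll A\le N^{2+o(1)},\qquad N^{1-o(1)}\le t/A\ll N^{1+2\eta}.
\end{equation}

Put $q=Xg_1g_2\le N^{5\eta}$ and $S=\lfloor N^{2-5\eta}\rfloor$. In~\eqref{E:final}, take $i=g_2i'$ and $j=g_1j'$ with $|i'|,|j'|\le S$. Then $H_{ij}=H_{00}+q(Yi'+j')$. It therefore suffices to find an even $Y$ with $0<Y\le S$ such that
\begin{equation}\label{E:goal}
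|t-H_{00}|\le YS\qquad\text{and}\qquad H_{00}\equiv t\pmod q .
\end{equation}

\emph{The choice of $Y$.} Let $m$ be an even integer with $N^{1/4}\le2^m<4N^{1/4}$. For $\sigma\in\{0,1\}^m$, take
\[Y=4^m\Bigl\lfloor\frac t{4^mA}\Bigr\rfloor+2^m\sum_{p=1}^m\sigma_p2^{p-1}.\]
By~\eqref{E:range}, $N^{1-o(1)}\le Y\le S$. The first $m$ vertices of $[l']$ are unmarked, so $Q(Y)\le2^{1-m}Y$. Thus
\[|t-H_{00}|\ll4^mA+2^{-m}AY+N^{2+o(1)}\ll N^{11/4}.\]
As $YS\ge N^{3-5\eta-o(1)}$, the first condition in~\eqref{E:goal} holds for every $\sigma$.

By R\'edei's theorem, $f(\sigma)=(H_{00}-t)/2$ is an integer. As a function of $\sigma$ it is of the first kind, with $c=-h_1$. Let $\theta$ be a nonzero residue modulo $q$. If $\theta h_1\not\equiv0$, Lemma~\ref{L:mix} gives
\[|\Ex\,e(\theta f/q)|\le q^Ce^{-m/C}<1/q,\]
by the choice of $\eta$.

If $\theta h_1\equiv0$, then modulo $q$ the function $\theta f$ is a constant plus $\theta A2^{m-1}\sum_p\sigma_p2^{p-1}$. The coefficient $\theta A2^{m-1}$ is nonzero modulo $q$, because the order of $\theta$ divides $h_1$, which is coprime to $2A$. Summing the geometric series gives $|\Ex\,e(\theta f/q)|\le q2^{-m}<1/q$ again.

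By Fourier inversion, $f(\sigma)\equiv0\pmod q$ for some $\sigma$. This gives the second condition in~\eqref{E:goal}. The resulting tournament has $O(n)=O(\log t)$ vertices.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alo} N.~Alon, \emph{The maximum number of Hamiltonian paths in tournaments}, Combinatorica \textbf{10} (1990), 319--324.

\bibitem{BK} J.~Bourgain and A.~Kontorovich, \emph{On Zaremba's conjecture}, Ann. of Math. (2) \textbf{180} (2014), 137--196.

\bibitem{Bus} A.~H. Busch, \emph{A note on the number of Hamiltonian paths in strong tournaments}, Electron. J. Combin. \textbf{13} (2006), N3.

\bibitem{CKP} S.~H. Chan, A.~Kontorovich, and I.~Pak, \emph{Spanning trees and continued fractions}, preprint, 2024.

\bibitem{CG} F.~R.~K. Chung and R.~L. Graham, \emph{On the cover polynomial of a digraph}, J. Combin. Theory Ser. B \textbf{65} (1995), 273--290.

\bibitem{DW} A.~Divoux and S.~Wang, \emph{The maximum number of Hamiltonian cycles in tournaments}, arXiv:2610.23755.

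\bibitem{Gri} D.~Grinberg, \emph{An introduction to graph theory}, arXiv:2308.04512.

\bibitem{GS} D.~Grinberg and R.~P. Stanley, \emph{The Redei--Berge symmetric function of a directed graph}, arXiv:2307.05569.

\bibitem{KS} N.~Kravitz and A.~Sah, \emph{Linear extension numbers of $n$-element posets}, Order \textbf{38} (2021), 49--66.

\bibitem{MO} \emph{The number of Hamiltonian paths in a tournament}, MathOverflow, question 232751.

\bibitem{Moo} J.~W. Moon, \emph{The minimum number of spanning paths in a strong tournament}, Publ. Math. Debrecen \textbf{19} (1972), 101--104.

\bibitem{PSS} Y.~Peres, W.~Schlag, and B.~Solomyak, \emph{Sixty years of Bernoulli convolutions}, Fractal Geometry and Stochastics II, Birkh\"auser, Basel, 2000, pp.~39--65.

\bibitem{Red} L.~R\'edei, \emph{Ein kombinatorischer Satz}, Acta Litt. Sci. Szeged \textbf{7} (1934), 39--43.

\bibitem{Rot} K.~F. Roth, \emph{On certain sets of integers}, J. London Math. Soc. \textbf{28} (1953), 104--109.

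\bibitem{Wor} N.~C. Wormald, \emph{Tournaments with many Hamilton cycles}, arXiv:2610.16245.

\end{thebibliography}

\end{document}
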